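\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\title{Small saturated $k$-Sperner systems from staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison, Noel and Scott proved that, for some $\varepsilon>0$ and every $k$, every sufficiently large finite set carries a saturated $k$-Sperner system with at most $2^{(1-\varepsilon)k}$ members. We give a short, self-contained proof by writing down such a system directly. It needs no exceptional small example and no product lemma. A closer count of the same construction allows $\varepsilon=0.0778$ for large $k$, where the best previous value was $0.04085$.
\end{abstract}

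\section{Introduction}

A family $\cF$ of subsets of a finite set $X$ is a \emph{saturated $k$-Sperner system} if it contains no chain of $k+1$ sets, but adding any other subset of $X$ creates one. Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os~\cite{G} showed that the minimum size of such a family does not depend on $|X|$ once $|X|$ is large. This value is denoted by $\sat(k)$. They proved that $2^{k/2-1}\le\sat(k)\le 2^{k-1}$ and conjectured that the upper bound is exact. The main theorem of~\cite{MNS} disproves this.

\begin{thm}[Morrison, Noel and Scott]\label{main}
There exists $\varepsilon>0$ such that $\sat(k)\le 2^{(1-\varepsilon)k}$ for all $k\ge1$.
\end{thm}

\paragraph{Previous proofs.}
All the proofs that I know of follow the plan of~\cite{MNS}. One finds and verifies a particular system that beats $2^{k-1}$ for one small $k$. One then proves a product lemma, iterates it, and fills in the values of $k$ that the iteration skips. Progress has come from better starting systems, the latest found by machine search:
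\begin{center}
\begin{tabular}{lccl}
 & $k$ & size & resulting $\varepsilon$\\\hline
Morrison, Noel and Scott~\cite{MNS} & 6 & 30 & $0.02327\ldots$\\
Martin and Veldt~\cite{MV} & 7 & 56 & $0.03852\ldots$\\
Charton, Ellenberg, Wagner and Williamson~\cite{PB} & 8 & 108 & $0.04085\ldots$
\end{tabular}
\end{center}
The best lower bound I know of is $\sat(k)>\sqrt{k}\,2^{k/2}$ for large $k$~\cite{MV}.

\paragraph{What is new.}
We replace the starting system, the product lemma and the filling-in step by one construction that works for all $k\ge 2$. It is verified by the pigeonhole principle and a walk across a square grid. The only numerical fact needed for Theorem~\ref{main} is
\[
4\binom94=504<512=2^9.
\]
Section~\ref{proof} contains the entire proof. Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, counts more carefully and obtains a new bound.

\begin{thm}\label{better}
For $k\ge10$ we have $\sat(k)\le k\,2^k\,(315/512)^{\lfloor (k-1)/9\rfloor}$. Hence $\sat(k)\le2^{(1-\varepsilon)k}$ for all sufficiently large $k$ whenever $\varepsilon<1-\frac19\log_2315=0.0778\ldots$.
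\end{thm}

This improvement is asymptotic; for small $k$ the earlier bounds are better.

\paragraph{Credit.}
Lemma~\ref{layers} is a short form of the layering argument of~\cite[Section~2.1]{MNS}. Lemma~\ref{stairs} appears, in the language of bargaining games, in work of Gurvich and Koshevoy~\cite{GKo}. Both are proved in full below. Substituting one dual pair into another is a standard operation, used for instance by Erd\H{o}s and Lov\'asz~\cite{EL} and by Gurvich and Khachiyan~\cite{GKh}, whose example suggested the present approach. The new point is to substitute with quotas attached to the rows and columns of a grid, so that the set sizes can be changed by one at a time.

\section{Proof of Theorem~\ref{main}}\label{proof}

When the points of a set $Y$ are coloured red and blue, call a subset \emph{red} or \emph{blue} if all its points have that colour. The empty set is both. A pair $(\cA,\cB)$ of families of subsets of $Y$ is \emph{dual} if, in every colouring, exactly one of the following holds: $\cA$ has a red member, or $\cB$ has a blue member.

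\begin{lem}\label{layers}
Let $Y\subsetneq X$. For $0\le t\le k-1$, let $\cA_t$ and $\cB_t$ be families of $t$-element subsets of $Y$, with $\cA_0=\cB_0=\{\emptyset\}$. Suppose that
\begin{itemize}
\item[\rm(i)] $(\cA_a,\cB_b)$ is dual whenever $a+b=k-1$;
\item[\rm(ii)] for $t\ge1$, every member of $\cA_t$ contains a member of $\cA_{t-1}$, and every member of $\cB_t$ contains a member of $\cB_{t-1}$.
\end{itemize}
Then the following family is a saturated $k$-Sperner system on $X$:
\[
\cF=\bigcup_{a+b=k-1}\bigl(\cA_a\cup\{X\setminus B:B\in\cB_b\}\bigr).
\]
\end{lem}

\begin{proof}
Each of the $k$ terms of the union is an antichain. Indeed, two sets of the same kind have the same size. If $A\in\cA_a$ and $B\in\cB_b$, then $X\setminus B\not\subseteq A$ because $Y\ne X$. Also $A\not\subseteq X\setminus B$, since otherwise we could colour $A$ red and $B$ blue, contrary to (i). So $\cF$ has no chain of $k+1$ sets.

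Now let $S\subseteq X$ with $S\notin\cF$. Colour $S$ red and everything else blue. Let $r$ be the largest index such that $\cA_r$ has a red member $A_r$. Since $\cB_0$ has a blue member, (i) gives $r\le k-2$. Since $\cA_{r+1}$ has no red member, (i) gives a blue $B_t\in\cB_t$, where $t=k-2-r$. By (ii) we can extend $A_r\subsetneq S\subsetneq X\setminus B_t$ by members of $\cF$ to a chain
\[
A_0\subsetneq\dots\subsetneq A_r\subsetneq S\subsetneq X\setminus B_t\subsetneq\dots\subsetneq X\setminus B_0
\]
of $r+t+3=k+1$ sets.
\end{proof}

Write $[s]=\{1,\dots,s\}$, and consider the grid $[s]\times[s]$, in which the cell $(i,j)$ lies in row $i$ and column $j$. A \emph{row staircase} is a set of cells $\{(i,\varphi(i)):i\in[s]\}$, and a \emph{column staircase} is a set of cells $\{(\psi(j),j):j\in[s]\}$, where $\varphi,\psi\colon[s]\to[s]$ are nondecreasing. There are $\binom{2s-1}{s}\le 4^s/2$ staircases of each kind.

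\begin{lem}\label{stairs}
In every red--blue colouring of the cells, there is a red row staircase or a blue column staircase, but not both.
\end{lem}

\begin{proof}
Start at $(1,1)$. From a red cell $(i,j)$ step to $(i+1,j)$, and from a blue one step to $(i,j+1)$, until you leave the grid. If you reach row $s+1$, the red cells visited form a row staircase. If you reach column $s+1$, the blue cells visited form a column staircase.

Both cannot exist, because any two staircases of opposite kinds meet. Indeed, the nondecreasing map $\psi\circ\varphi$ has a fixed point $i$ (iterate it from $1$), and the cell $(i,\varphi(i))$ lies in both.
\end{proof}

\paragraph{The construction.}
Fix positive integers $s$ and $w$ with $2s\le k\le ws+1$. Put an ordered list of $w$ points in each cell of the $s\times s$ grid. Let $Y$ be the set of these $ws^2$ points, and let $X$ be any finite set with $Y\subsetneq X$.

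For an integer $t\ge0$, deal $t$ cards in rotation to $s$ players, and let $t_i$ be the number that player $i$ receives. Thus $t_1+\dots+t_s=t$ and $|t_i-t/s|<1$, and increasing $t$ by one increases just one $t_i$ by one.

Let $a,b\ge0$ with $a+b=k-1$. Give row $i$ the quota $a_i$ and column $j$ the quota $b_j$. Call the first $a_i+b_j-1$ points of the cell $(i,j)$ \emph{active} for $(a,b)$. This number of points is nonnegative because $\max(a,b)\ge s$, and it is at most $w$ because $a_i+b_j<(k-1)/s+2\le w+2$. Now define two families.
\begin{itemize}
\item $\cA_a$ consists of all sets obtained by choosing a row staircase and then $a_i$ active points from each of its cells $(i,j)$.
\item $\cB_b$ consists of all sets obtained by choosing a column staircase and then $b_j$ active points from each of its cells $(i,j)$.
\end{itemize}
A row staircase has one cell in each row, so the members of $\cA_a$ have size $\sum_i a_i=a$. Likewise the members of $\cB_b$ have size $b$. Clearly $\cA_0=\cB_0=\{\emptyset\}$. We check the two conditions of Lemma~\ref{layers}.

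\medskip
\noindent\emph{Condition (i).}
Given a colouring of $Y$, colour the cell $(i,j)$ red if it has at least $a_i$ red active points, and blue if it has at least $b_j$ blue active points. It has $a_i+b_j-1$ active points, so it receives exactly one colour. Then $\cA_a$ has a red member if and only if there is a red row staircase, and $\cB_b$ has a blue member if and only if there is a blue column staircase. Apply Lemma~\ref{stairs}.

\medskip
\noindent\emph{Condition (ii).}
Let $A\in\cA_a$ with $a\ge1$. Colour $A$ red and the rest of $Y$ blue, so that there is a red row staircase. Now pass from $(a,b)$ to $(a-1,b+1)$. No row quota rises. A cell loses at most one active point, and it does so only if its row quota drops by one. Hence red cells stay red. So $\cA_{a-1}$ has a red member, which is a subset of $A$. The argument for $\cB_b$ is symmetric.

\medskip
Lemma~\ref{layers} therefore gives a saturated $k$-Sperner system $\cF$ on $X$.

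\paragraph{The count.}
Let $k\ge2$, and take $w=9$ and $s=\lceil k/9\rceil$. In each cell of a staircase there are at most $\binom94=126$ ways to choose the points. So each of the $2k$ families $\cA_t,\cB_t$ has at most $\frac12\,4^s\,126^s$ members, and
\[
\sat(k)\le k\cdot504^{\lceil k/9\rceil}.
\]
Since $504<2^9$, there are $\delta>0$ and $K\ge1$ such that $\sat(k)\le2^{(1-\delta)k}$ for all $k>K$.

For $k\le K$ it is enough to know that $\sat(k)\le2^{k-1}$. For $k=1$, use the family $\{\emptyset\}$. For $k\ge2$, take $s=1$ and $w=k-1$. The same $k-2$ points are then always active, so $|\cF|\le2\cdot2^{k-2}$. (This case is the construction of~\cite{G}.) Theorem~\ref{main} follows with $\varepsilon=\min(\delta,1/K)$. \qed

\paragraph{Why there is a saving.}
In each row, choosing the staircase costs a factor of at most $4$. Choosing the points costs only $O(2^w/\sqrt w)$ rather than $2^w$, because their number is prescribed. Thus any sufficiently large constant could replace $9$.

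\section{Proof of Theorem~\ref{better}}\label{sharp}

Use the same construction with $s=\lfloor(k-1)/9\rfloor$ and $w=\lceil(k-1)/s\rceil$, and fix $a,b$ with $a+b=k-1$. We have $a_i+b_j>(k-1)/s-2\ge7$, so every cell has at least $7$ active points. By Pascal's rule, $2^{-r}\max_p\binom rp$ is nonincreasing in $r$, and at $r=7$ it equals $35/128$. Summing over nondecreasing maps $\varphi\colon[s]\to[s]$, we obtain
\begin{equation}\label{one}
|\cA_a|\le\sum_\varphi\prod_{i=1}^s\binom{a_i+b_{\varphi(i)}-1}{a_i}
\le\Bigl(\frac{35}{256}\Bigr)^s\,2^a\sum_\varphi\prod_{i=1}^s2^{b_{\varphi(i)}}.
\end{equation}
Put $u_j=\frac13\,2^{\,b_j-\lfloor b/s\rfloor}$. Then $u_j\in\{\frac13,\frac23\}$, so $u_j(1-u_j)=\frac29$ for every $j$. A nondecreasing map $\varphi$ is determined by the numbers $e_j=|\varphi^{-1}(j)|$. As $b=\sum_jb_j$, it follows that
\begin{equation}\label{two}
2^{-b}\sum_\varphi\prod_{i=1}^s2^{b_{\varphi(i)}}
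=\frac{\sum_\varphi\prod_{i=1}^su_{\varphi(i)}}{\prod_{j=1}^su_j}
\le\prod_{j=1}^s\Bigl(\frac1{u_j}\sum_{e\ge0}u_j^{\,e}\Bigr)
=\prod_{j=1}^s\frac1{u_j(1-u_j)}
=\Bigl(\frac92\Bigr)^s.
\end{equation}
By \eqref{one} and \eqref{two}, $|\cA_a|\le2^{k-1}(315/512)^s$. By symmetry the same bound holds for $|\cB_b|$. Adding over the $2k$ families gives
\[
\sat(k)\le k\,2^k\,(315/512)^s=O\bigl(k\cdot315^{k/9}\bigr),
\]
as claimed. \qed

\end{document}
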